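\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bfa}{\mathbf{A}}
\newcommand{\bfb}{\mathbf{B}}
\newcommand{\bfc}{\mathbf{C}}
\newcommand{\bfi}{\mathbf{I}}
\newcommand{\bfj}{\mathbf{J}}
\newcommand{\bfl}{\mathbf{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ab}{(\bfa,\bfb)}
\newcommand{\ia}{(\bfi,\bfa)}
\newcommand{\ib}{(\bfi,\bfb)}
\newcommand{\graph}[1]{\mathrm{G}_{#1}}
\newcommand{\pvcsp}{\mathrm{PVCSP}}
\newcommand{\sa}{\mathrm{SA}^1}
\newcommand{\val}{\operatorname{Val}}
\newcommand{\opt}{\operatorname{Opt}}
\newcommand{\optsa}{\opt^{\sa}}
\newcommand{\optred}{\opt^{\equiv}}
\newcommand{\ring}{\operatorname{Ring}}
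\newcommand{\ar}{\operatorname{ar}}
\newcommand{\eqone}{\equiv_1}
\newcommand{\mult}[1]{\{\!\{#1\}\!\}}
\newcommand{\yes}{\mathrm{Yes}}
\newcommand{\no}{\mathrm{No}}

\title{Weisfeiler-Leman Invariant Promise Valued CSPs:\\ A Short Proof via Connected Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barto and Butti proved that three properties of a Promise Valued Constraint Satisfaction Problem coincide: solvability by an anonymous distributed network, invariance under Weisfeiler-Leman equivalence, and solvability by the first level of the Sherali-Adams hierarchy. We give a short, self-contained proof of this theorem, including the polynomial bound on the running time. One explicit pair of connected inputs leads from the network directly to the linear program. This makes the dual fractional homomorphisms of the original proof unnecessary, as well as its separate argument for disconnected inputs.
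\end{abstract}

\section{Introduction}

In a Constraint Satisfaction Problem (CSP) one looks for values of some variables that meet a list of constraints. A template fixes the possible values and the relations from which constraints may be formed; Horn satisfiability and graph $3$-coloring arise in this way. A basic question is for which templates a given kind of algorithm is correct.

For three seemingly unrelated kinds of algorithm the answer is the same. Butti and Dalmau~\cite{BD-dist,BD-frac}, building on~\cite{Kun2012}, showed that the following conditions on a CSP are equivalent.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item It can be solved by a network of anonymous agents, one for each variable and each constraint.
\item Its answer is the same on any two inputs that color refinement, the $1$-dimensional Weisfeiler-Leman test, fails to tell apart.
\item It is decided by $\sa$, the first level of the Sherali-Adams hierarchy of linear programs.
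\end{enumerate}

\subsection{Promise Valued CSP}

A Promise Valued CSP (PVCSP)~\cite{VZ,BB} replaces relations by cost functions and has two lists of these, $\bfa$ and $\bfb$. The task is to separate inputs whose least cost in $\bfa$ is at most a threshold from those whose least cost in $\bfb$ exceeds it. This covers exact optimization, approximate graph coloring, and constant factor approximation of MaxCSP. Barto and Butti~\cite[Theorem~6]{BB} extended the equivalence of (i)--(iii) to all PVCSPs. Their result is Theorem~\ref{th:main} below.

Their proof follows the cycle (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i). A network must be connected, so (i) at first gives (ii) only for connected inputs. To remove this restriction they introduce weakly congruent inputs, compare the optima of such inputs through auxiliary connected structures, and match the components of two equivalent inputs with suitable multiplicities. The step from (ii) to (iii) is a further construction, the decomposition theorem. Both steps use dual fractional homomorphisms~\cite{CRZ}. The last step draws on results of~\cite{BD-dist} about symmetric solutions of linear programs and about identifiers for agents. The later treatment by Barto, Butti, and Dalmau~\cite{BBD} also derives (iii) from (ii) through the decomposition theorem.

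\subsection{Contributions}

We prove Theorem~\ref{th:main} from three short lemmas. The only outside result needed is that linear programs have rational optima which can be computed in polynomial time.

The main change is that we go from invariance on \emph{connected} inputs straight to (iii). There, disconnected inputs cause no trouble, since the inequality to be proved is additive over components. For a connected input $\bfi$, the linear program yields a connected $k$-fold lift $\bfl$ that has a cheap assignment (Lemma~\ref{lem:lift}). We join $2k$ copies of $\bfi$ into a ring, and $2$ copies of $\bfl$ into another (Lemma~\ref{lem:ring}). The rings are equivalent because they lie over $\bfi$ in the same way, and comparing their optima gives (iii) in one line. Weak congruence, the matching of components, and dual fractional homomorphisms all disappear. Both (i) and the unrestricted (ii) then follow from a single estimate (Lemma~\ref{lem:reduced}), obtained by recording how often an assignment uses each value on each color class.

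The ingredients have earlier sources. The lift is, up to scaling and passing to a component, the twisted structure of~\cite{BB}, which is attributed there to a construction of Kun~\cite{Kun13}. The link between lifts and linear programs is older, see Vontobel and Koetter~\cite{VK} and Ruozzi and Tatikonda~\cite{RT}. The ring is a pared-down form of the auxiliary connected structures of~\cite{BB}, in which only one variable is shifted. What is new is to apply it to an input and its lift, so that one construction does the work of the first two steps above. The reduced program and the computation of class sizes from their ratios are taken from~\cite{BB}, where it is also remarked that averaging justifies the reduction and that the reduced program can be used to derive (ii). For such reductions in general see~\cite{GKMS}. The indistinguishability of anonymous agents goes back to Angluin~\cite{Angluin}, and in this model to~\cite{BD-dist}.

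\section{Preliminaries}

Multisets are written $\mult{\dots}$, and $\ba[i]$ is the $i$th entry of a tuple $\ba$.

\subsection{PVCSP}

Fix a finite signature $\sigma$, whose symbols $R$ have arities $\ar(R)\geq1$. A \emph{valued structure} $\bfa$ has a finite non-empty universe $A$ and a function $R^\bfa:A^{\ar(R)}\to\mathbb{Q}\cup\{\infty\}$ for each $R\in\sigma$. An \emph{input} is a valued structure $\bfi$ with only finite non-negative values. The elements of $I$ are its \emph{variables}. Its \emph{constraints} are the expressions $R(\bv)$ with positive \emph{weight} $R^\bfi(\bv)$, and they form the set $\mathcal{C}_\bfi$. For an assignment $h:I\to A$ let
\[
\val(\bfi,\bfa,h)=\sum_{R(\bv)\in\mathcal{C}_\bfi}R^\bfi(\bv)\,R^\bfa(h(\bv)),
\qquad
\opt\ia=\min_h\val(\bfi,\bfa,h).
\]
The \emph{sum} of two inputs with the same universe is formed by adding weights. This adds the values of every assignment.

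An instance of $\pvcsp\ab$ is an input $\bfi$ with a threshold $\tau\in\mathbb{Q}$. It is a $\yes$ instance if $\opt\ia\leq\tau$ and a $\no$ instance if $\opt\ib>\tau$. The pair $\ab$ is a \emph{template} if no instance is both, that is, if $\opt\ib\leq\opt\ia$ for every input.

\subsection{Graph of an input, iterated degree, distributed model}

The bipartite graph $\graph{\bfi}$ has vertex set $I\cup\mathcal{C}_\bfi$. A variable has the empty label, and a constraint $R(\bv)$ of weight $q$ has the label $(R,q)$. This constraint is joined to each variable $v$ in $\bv$ by an edge with the label $S=\{i:\bv[i]=v\}$, and we call the two ends \emph{$S$-neighbors}. A constraint has at most one $S$-neighbor for each $S$. Labels are denoted by $\ell$. Connectedness and components of $\bfi$ refer to $\graph{\bfi}$.

The \emph{iterated degree} $\delta(x)=(\delta_0(x),\delta_1(x),\dots)$ of a vertex is given by color refinement:%
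\footnote{The recursion displayed in~\cite{BB} leaves out the coordinate $\delta_t(x)$. We keep it, as is standard: it is what ensures property (E) below, on which the proof in~\cite{BB} also relies. In~\cite{BD-dist,BBD} the same effect is achieved by recording the label of a constraint on its edges.}
\[
\delta_0(x)=\ell_x,\qquad
\delta_{t+1}(x)=\bigl(\delta_t(x),\ \mult{(\ell_{\{x,y\}},\delta_t(y)) : y\text{ adjacent to }x}\bigr).
\]
Let $\delta(\bfi)$ be the multiset of the iterated degrees of all vertices, and write $\bfi\eqone\bfj$ if $\delta(\bfi)=\delta(\bfj)$. The \emph{class} $[x]$ consists of the vertices of $\graph{\bfi}$ with the same iterated degree as $x$.

Suppose that $\graph{\bfi}$ has $N$ vertices. The partitions given by $\delta_0,\delta_1,\dots$ become successively finer, and they stop changing as soon as two consecutive ones agree. Hence $\delta_{N-1}$ and $\delta_N$ both give the partition into classes, and so:
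\begin{enumerate}[label=(E)]
\item Vertices in one class have the same label and, for each $S$ and each class $Y$, the same number of $S$-neighbors in $Y$.
\end{enumerate}

In the distributed model, every vertex of $\graph{\bfi}$ is an agent and every edge is a channel. Initially an agent knows the template, $\tau$, $|I|$, $|\mathcal{C}_\bfi|$, its own label, and the labels of its channels. All agents execute one deterministic algorithm in synchronous rounds. They have no identifiers and cannot tell apart channels with equal labels: an agent sends the same message on all of these and receives a multiset of messages from them. The algorithm \emph{solves} $\pvcsp\ab$ if on every connected instance all agents halt, answering $\yes$ on $\yes$ instances and $\no$ on $\no$ instances. Running time includes local computation.

\subsection{The linear programming relaxation}

For a variable $v$ let $D_v=A$. For a constraint $c=R(\bv)$ let $D_c$ be the set of tuples $\ba\in A^{\ar(R)}$ such that $R^\bfa(\ba)<\infty$ and $\ba[i]=\ba[j]$ whenever $\bv[i]=\bv[j]$. If $S$ labels an edge at $c$, then each $\ba\in D_c$ is constant on $S$, and we write $\ba[S]$ for this constant.

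A solution of $\sa\ia$ consists of a probability distribution $p_x$ on $D_x$ for each vertex $x$, such that
\begin{equation}\label{eq:marginal}
p_v(a)=\sum_{\ba\in D_c,\ \ba[S]=a}p_c(\ba)
\qquad\text{for every edge $\{v,c\}$, with label $S$, and every $a\in A$.}
\end{equation}
Its \emph{value} is
\[
\sum_{c=R(\bv)\in\mathcal{C}_\bfi}R^\bfi(\bv)\sum_{\ba\in D_c}p_c(\ba)\,R^\bfa(\ba).
\]
This is the program of~\cite{BB} with the unknowns that are forced to be zero left out. The least value is $\optsa\ia$, which is $\infty$ if there is no solution. We say that $\sa$ \emph{decides} $\pvcsp\ab$ if $\opt\ib\leq\optsa\ia$ for every input $\bfi$. Both $\opt$ and $\optsa$ are additive over the components of the input.

A feasible bounded linear program with rational coefficients has a rational optimal solution. Feasibility and the optimum can be computed in time polynomial in the bit size of the program~\cite{Schrijver}.

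\section{Lifts and rings}

A \emph{$k$-lift} of $\bfi$ is obtained by taking $k$ copies of every vertex of $\graph{\bfi}$ and replacing every edge by a perfect matching between the copies of its ends. Vertices and edges keep the labels of their originals. The result is again the graph of an input: a copy of $R(\bv)$ is adjacent to one copy of each variable in $\bv$, which determines its tuple, and different copies of $R(\bv)$ get different tuples. The input $\bfi$ is a $1$-lift of itself.

\begin{lemma}\label{lem:lift}
If $\bfi$ is connected and $s=\optsa\ia$ is finite, then for some $k\geq1$ there is a connected $k$-lift $\bfl$ of $\bfi$ with $\opt(\bfl,\bfa)\leq ks$.
\end{lemma}

\begin{proof}
Let $p$ be a rational optimal solution, with common denominator $m$. Take $m$ copies of each vertex $x$ and mark them with elements of $D_x$, using each $d\in D_x$ exactly $mp_x(d)$ times. Consider an edge $\{v,c\}$ with label $S$, and $a\in A$. By~\eqref{eq:marginal}, there are as many copies of $v$ marked $a$ as copies of $c$ whose mark $\ba$ satisfies $\ba[S]=a$. Match the former with the latter. This gives an $m$-lift. The marks of its variables form an assignment that sends the tuple of each constraint to the mark of that constraint, so this assignment has value $ms$.

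A component of the lift contains equally many copies of any two adjacent vertices of $\graph{\bfi}$. As $\bfi$ is connected, each component $\bfl_j$ is therefore a $k_j$-lift for some $k_j$. Now $\sum_j\opt(\bfl_j,\bfa)\leq ms=\sum_jk_js$, so $\opt(\bfl_j,\bfa)\leq k_js$ for some $j$.
\end{proof}

For the rest of this section, let $\bfi$ be a connected input with at least two variables, and fix one of them, $u$. Let $\bfl$ be a lift of $\bfi$ and let $r\geq2$. Write $r\bfl$ for the disjoint union of $r$ copies of $\bfl$. Its universe is $L\times\mathbb{Z}_r$, and we call the sets $L\times\{i\}$ \emph{layers}. The permutation
\[
\alpha(v,i)=\begin{cases}(v,i+1)&\text{if $v$ is a copy of $u$,}\\ (v,i)&\text{otherwise}\end{cases}
\]
carries $r\bfl$ to an isomorphic input $\alpha(r\bfl)$ with the same universe. We define
\[
\ring_r(\bfl)=r\bfl+\alpha(r\bfl).
\]

\begin{lemma}\label{lem:ring}
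Let $\bfl$ be a connected $k$-lift of $\bfi$ and let $r\geq2$. Then
\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=0pt]
\item $\ring_r(\bfl)$ is connected;
\item $\opt(\ring_r(\bfl),\bfc)=2r\opt(\bfl,\bfc)$ for every valued structure $\bfc$;
\item $\ring_r(\bfl)\eqone\ring_{kr}(\bfi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a constraint of $\bfi$ \emph{mixed} if it contains $u$ and also some other variable. There is such a constraint, since $\bfi$ is connected and $|I|\geq2$.

(a) The summand $r\bfl$ connects each layer. A copy of a mixed constraint in layer $i$ is carried by $\alpha$ to a constraint that joins layers $i$ and $i+1$.

(b) Each summand is a disjoint union of $r$ copies of $\bfl$, so every assignment has value at least $2r\opt(\bfl,\bfc)$. An optimal assignment for $\bfl$, repeated in every layer, is invariant under $\alpha$ and attains this value.

(c) Both summands are $kr$-lifts of $\bfi$. Let $c$ be a constraint of $\bfi$ of weight $q$.
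\begin{itemize}[itemsep=0pt]
\item If $c$ is not mixed, then $\alpha$ permutes its copies in $r\bfl$. So the ring has $kr$ copies of $c$, of weight $2q$, and each copy of a variable of $c$ lies in one of them.
\item If $c$ is mixed, then its copies in $r\bfl$ meet one layer each, while those in $\alpha(r\bfl)$ meet two. So the ring has $2kr$ copies of $c$, of weight $q$, and each copy of a variable of $c$ lies in two of them.
\end{itemize}
Edge labels are inherited from $\graph{\bfi}$ in both cases. Thus the original of a vertex determines its label and the multiset of pairs (edge label, original of neighbor) at that vertex, by a rule that does not involve $\bfl$ or $r$. By induction on $t$, it also determines $\delta_t$ by such a rule. Finally, the number of copies of each original depends only on $kr$, which is the same for $\ring_r(\bfl)$ and $\ring_{kr}(\bfi)$.
\end{proof}

\begin{example}
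Let $\bfi$ be a directed triangle, and let $\bfa=\bfb$ encode $2$-coloring by the costs $0$ and $\infty$. The program $\sa\ia$ has a solution, and Lemma~\ref{lem:lift} can be met by the directed hexagon $\bfl$. The hexagon is $2$-colorable and equivalent to two disjoint triangles, but these do not form a network. The inputs $\ring_2(\bfl)$ and $\ring_4(\bfi)$ are connected and equivalent, and only the first is $2$-colorable.
\end{example}

\section{The reduced program}

Let $\bfi$ be any input. By (E), the set $D_x$ depends only on the class of $x$. The \emph{reduced program} is $\sa\ia$ with the extra requirement that $p_x=p_y$ whenever $[x]=[y]$. We denote its optimum by $\optred\ia$.

This program has one unknown distribution for each class. To write it down, one needs only the sizes and labels of the classes and, for each class of constraints, its edge labels $S$ together with the class of the $S$-neighbor.

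\begin{lemma}\label{lem:reduced}
Every input $\bfi$ satisfies
\[
\optsa\ia\leq\optred\ia\leq\opt\ia,
\]
and $\optred\ia$ is determined by $\delta(\bfi)$ and $\bfa$.
\end{lemma}

\begin{proof}
The first inequality holds because we have added requirements. For the second, let $h$ be an assignment of finite value, and put $h(c)=h(\bv)\in D_c$ for each constraint $c=R(\bv)$. Let $p_x$ be the distribution of $h(x')$ for a uniformly random $x'\in[x]$.

Consider an edge $\{v,c\}$ with label $S$. By (E), every member of $[c]$ has its unique $S$-neighbor in $[v]$, and all members of $[v]$ have equally many $S$-neighbors in $[c]$. So the $S$-neighbor $v'$ of a uniformly random $c'\in[c]$ is uniform in $[v]$. Since $h(c')[S]=h(v')$, equation~\eqref{eq:marginal} holds. In passing from $h$ to $p$, the cost of each constraint is replaced by the average cost over its class, so the total is still $\val(\bfi,\bfa,h)$.

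For the last claim, name each class by its iterated degree. Its size is then a multiplicity in $\delta(\bfi)$. The iterated degree of a constraint records its label, its edge labels $S$, and the iterated degree of each $S$-neighbor. So $\delta(\bfi)$ contains all the data of the reduced program.
\end{proof}

\section{Main result}

\begin{theorem}[Barto and Butti~\cite{BB}]\label{th:main}
For a template $\ab$, the following conditions are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
\item Some distributed algorithm solves $\pvcsp\ab$.
\item $\opt(\bfj,\bfb)\leq\opt\ia$ for all inputs $\bfi,\bfj$ with $\bfi\eqone\bfj$.
\item $\sa$ decides $\pvcsp\ab$.
\end{enumerate}
When they hold, the algorithm in \textnormal{(i)} can be chosen to run in polynomial time.
\end{theorem}

\begin{proof}
Let (ii$'$) be condition (ii) restricted to connected $\bfi$ and $\bfj$. Trivially (ii) implies (ii$'$). We show that (i) $\Rightarrow$ (ii$'$) $\Rightarrow$ (iii), and that (iii) implies both (ii) and (i), the latter with a polynomial-time algorithm.

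\medskip\noindent
(i) $\Rightarrow$ (ii$'$).
Let $\bfi\eqone\bfj$ be connected. We may assume that $\tau=\opt\ia$ is finite. Run the algorithm on $(\bfi,\tau)$ and on $(\bfj,\tau)$. The two inputs have equally many variables and equally many constraints, so the initial state of an agent $x$ is the same function of $\delta_1(x)$ in both runs. Each later state is determined by the previous state and the multiset of labeled messages received. By induction, the state after $t$ rounds is the same function of $\delta_{t+1}(x)$ in both runs. All agents of $\bfi$ answer $\yes$, hence so do those of $\bfj$. Therefore $(\bfj,\tau)$ is not a $\no$ instance, that is, $\opt(\bfj,\bfb)\leq\tau$.

\medskip\noindent
(ii$'$) $\Rightarrow$ (iii).
We have to show that $\opt\ib\leq s$, where $s=\optsa\ia$. We may assume that $s$ is finite and, by additivity, that $\bfi$ is connected. If $\bfi$ has a single variable, then the value of a solution of $\sa\ia$ is an average of values of assignments, and so $s\geq\opt\ia\geq\opt\ib$. Otherwise take the connected $k$-lift $\bfl$ from Lemma~\ref{lem:lift}. By Lemma~\ref{lem:ring}, the inputs $\ring_{2k}(\bfi)$ and $\ring_2(\bfl)$ are connected and equivalent, and
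\[
4k\opt\ib=\opt(\ring_{2k}(\bfi),\bfb)\leq\opt(\ring_2(\bfl),\bfa)=4\opt(\bfl,\bfa)\leq4ks.
\]

\medskip\noindent
(iii) $\Rightarrow$ (ii).
By (iii) and Lemma~\ref{lem:reduced}, every input satisfies
\begin{equation}\label{eq:sandwich}
\opt\ib\leq\optred\ia\leq\opt\ia.
\end{equation}
If $\bfi\eqone\bfj$, then $\opt(\bfj,\bfb)\leq\optred(\bfj,\bfa)=\optred\ia\leq\opt\ia$.

\medskip\noindent
(iii) $\Rightarrow$ (i).
By~\eqref{eq:sandwich}, it is correct to answer $\yes$ exactly when $\optred\ia\leq\tau$. So it suffices that, on a connected input, every agent learns the reduced program in polynomial time.

Let $N=|I|+|\mathcal{C}_\bfi|$. Each agent holds a \emph{name}, initially its label, and repeats the following phase $N$ times.
\begin{enumerate}[itemsep=0pt]
\item Send the name to all neighbors. Form a \emph{record} consisting of one's own label, one's own name, and the multiset of pairs (edge label, name of neighbor).
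\item For $N$ rounds, send to all neighbors the set of records of this phase seen so far. Every agent then has the set of all these records.
\item Take as the new name the position of one's own record in this set, sorted lexicographically.
\end{enumerate}
By induction, two agents have the same name after phase $t$ exactly when they have the same $\delta_t$. The names occurring in the records of phase $N$ thus stand for the classes, and by (E) there is one record for each class. These records supply all the data of the reduced program except the sizes of the classes. They also give the number $d(X,Y)$ of neighbors that a vertex of class $X$ has in class $Y$. Counting edges and vertices,
\[
|X|\,d(X,Y)=|Y|\,d(Y,X),\qquad\sum_X|X|=N.
\]
The first equations give the ratio of the sizes of any two adjacent classes. As $\graph{\bfi}$ is connected, they give all ratios, and the last equation then gives the sizes.

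There are $O(N^2)$ rounds. A message holds at most $N$ records, each made of $O(N)$ labels and integers not exceeding $N$. The reduced program has polynomial size, so each agent can solve it in polynomial time.
\end{proof}

\section{Conclusion}

The theorem of Barto and Butti comes down to two comparisons. If $\sa$ fails on some input, then two rings, one built from a component of that input and one from a lift of it, defeat every distributed algorithm. If $\sa$ never fails, then the reduced program places between the two optima a number that depends only on iterated degrees and that the agents can compute.

The rings can be large, because the degree of the lift comes from the denominators of a solution of the linear program. Their size plays no role in the theorem, but it would be interesting to know how small a connected pair violating (ii) can be made in terms of an input on which $\sa$ fails.

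\end{document}
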